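# Optimal storage of logical qubits in high-order decoherence-free subspaces with leakage

Claude

*Autonomous unpublished manuscript*

## Abstract

Trapped-ion memories in decoherence-free subspaces (DFS) have held two logical qubits for about an hour, with protection against low-order field noise and with leakage events discarded. Here we determine the best possible memory of this kind when no run is discarded. For $N\to\infty$ ions at generic positions in a smooth Gaussian noise field, the optimal number of logical qubits per ion is $\max\{0,\,1-p-\max(p,\delta)\}$. Here $p$ is the leakage probability and $\delta$ is an explicit measure of the accumulated dephasing. The optimum is attained inside an approximate DFS of growing order, whose constraints double as leakage checks, so that protection against dephasing is free up to $\delta=p$. We obtain the exact stretched-exponential growth of the dephasing-limited lifetime and its saturation with the size of the memory. We also show that eight equally spaced ions are necessary and sufficient to hold two second-order DFS qubits and correct one leakage event. All results are theoretical.

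## Introduction

A quantum memory for computing or networking must keep many entangled qubits for a long time and return them on demand. Encoding into a decoherence-free subspace (DFS) serves this purpose passively, by choosing states on which the dominant noise acts as a global phase [1]. For trapped ions it has given a fitted coherence time above ten hours for one logical qubit [2].

Zhang *et al.* recently stored entangled states of two logical qubits in four ions, with a lifetime of about one hour [3]. They also showed that a second-order DFS, which holds one logical qubit in four ions, suppresses field gradients. Two limitations remain. First, runs in which an ion leaks are discarded. This removes about half of the data at $960\,$s, and the accepted fraction falls exponentially with the number of ions. Second, a higher order needs more ions, spread over a less uniform field. Ref. [3] points out this competition but does not quantify it.

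Existing theory treats parts of the problem. Exact and approximate DFS for spatially varying fields were developed for sensing, where two protected states suffice [4,5]. Bit strings with equal low-order moments have been counted as classical spectral-null codes [6]. A DFS for collective noise can be concatenated with an error-correcting code [7], and random codes with a conserved charge have been analyzed against erasures [8]. The quantum capacity is known for erasure alone [9] and has been studied for correlated dephasing alone [10]. Their combination is subtle: already for independent noise its coherent information is superadditive [11]. To our knowledge, the optimal rate under strong, spatially smooth dephasing together with erasure has not been determined.

In this work we determine that rate for two models of the field. We show that it is achieved by a DFS code whose decoder corrects only leakage, and that no other encoder or decoder does better. The overheads for the two kinds of noise do not add. We then derive the optimal lifetime and give a minimal example with two logical qubits.

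## Storage scheme

Logarithms are to base two, and $(z)_+=\max(z,0)$. Memory ion $j=1,\dots,N$ sits at

$$x_j=a_j+w\,\omega_j ,$$

where $a_j$ is its nominal position and the $\omega_j$ are independent and uniform on $[0,1]$. The offsets are static and known when the code is designed. They only serve to make the positions generic, and $w$ may be as small as any fixed inverse power of $N$. The windows $[a_j,a_j+w]$ are disjoint.

During storage a basis state $|s\rangle$, $s\in\{0,1\}^N$, acquires the phase $\sum_j s_j\theta(x_j)$. The field $\theta$ is Gaussian with zero mean, and its variance scale $\gamma$ grows with the storage time $T$. For example, $\gamma\propto T$ for white noise and $\gamma\propto T^2$ for quasistatic noise. Below, all $g$'s are independent standard normal variables.

**Chain with distant sources.** The ions lie in $[-1,1]$. Their nominal spacings may be unequal but are at least $c/N$ for a constant $c>0$. The field is the sum of a uniform term, a gradient, a curvature and so on,

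$$\theta(x)=\sqrt\gamma\sum_{l\ge0}g_l\,(x/\rho)^l,\qquad \delta=\lim\frac{(\log\gamma)^2}{8N\log\rho}. \tag{1}$$

Here $\rho$ is the source distance in units of the half-length of the chain. We let $\rho\to\infty$, arbitrarily slowly, with $\rho\le N^{O(1)}$.

**Extended memory.** To describe a memory longer than the correlation length $\xi$, we take $a_j=j$ with periodic boundary conditions and

$$\theta(x)=\sum_{\kappa}\sqrt{\gamma/Z}\;e^{-\xi\kappa}\,(g_\kappa\cos\kappa x+g'_\kappa\sin\kappa x),\qquad \delta=\lim\frac{\ln2\,(\log\gamma)^2}{8\pi\xi}. \tag{2}$$

The sum runs over $\kappa=0,2\pi/N,4\pi/N,\dots$, and $Z=\sum_\kappa e^{-2\xi\kappa}$. We let $\xi\to\infty$ with $\xi\le N\le\xi^{O(1)}$.

In both models $\gamma$ grows with $N$ so that $0<\delta<\infty$. To leading order, $\delta N$ is the sum of the logarithms of all mode amplitudes that exceed one radian (Appendix A).

Each ion also leaks independently with probability $p$. We assume that the set $E$ of leaked ions is identified at retrieval without disturbing the set $G$ of remaining ions, so that leakage is an erasure [12]. A memory consists of an ideal encoder for $k$ qubits and an ideal decoder that knows $E$. Nothing is corrected during storage. The figure of merit is the entanglement fidelity $F$, averaged over $\theta$ and over all $E$, with no postselection.

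## Optimal storage rate

**Theorem.** In either model let

$$R^*=\big(1-p-\max(p,\delta)\big)_+ . \tag{3}$$

Fix $R>0$ and put $k=\lfloor RN\rfloor$. The following statements hold as $N\to\infty$, for a set of ion positions of probability $1-o(1)$.

(a) If $R<R^*$, there is a code with $F\to1$. Dephasing changes any state of this code by at most $2N^{-1/2}$ in trace distance, and the decoder corrects only the erasures.

(b) If $R>R^*$, no encoder and decoder achieve $F\to1$. If $R>(1-p-\delta)_+$, all of them have $F\to0$.

The proof is given in Appendices A–D. Its idea is as follows.

We sort the basis strings into cells according to their couplings to the noise modes, rounded to a fine grid. Each cell spans an approximate DFS, and there are at most $2^{\delta N+o(N)}$ cells. The code is a random subspace of one cell.

Correcting $pN$ erasures ordinarily costs $2pN$ qubits, half to restore the lost bit values and half to restore the lost phases. Paying separately for the cell would give the rate $1-2p-\delta$. However, the decoder knows which cell was used. For generic positions, the cell label acts like $\delta N$ independent checks on the lost bit values. Only $(p-\delta)_+N$ further bit checks are needed, and the total cost is $\delta+(p-\delta)_++p$ per ion.

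In particular, for $\delta\le p<1/2$ the memory reaches the erasure capacity $1-2p$, as if there were no dephasing. The $960\,$s data of Ref. [3] correspond to $p\approx0.16$. At this value the asymptotic rate is $0.68$ for all $\delta\le0.16$, with every run accepted. Repeating the first- or second-order blocks of Ref. [3] gives the rate $1/2$ or $1/4$, with acceptance probability $0.84^N$.

## Storage lifetime of high-order DFS

Fix $p<1/2$ and a rate $0<R<1-2p$. By Eq. (3), storage succeeds for $\delta<1-p-R$ and fails for $\delta>1-p-R$. The largest tolerable noise variance in the chain therefore obeys

$$\log\gamma_{\max}=(1+o(1))\sqrt{8(1-p-R)\,N\log\rho}. \tag{4}$$

For white noise, $\gamma_{\max}$ is the dephasing-limited lifetime in units of the single-ion coherence time, up to a constant factor. The optimal code suppresses about $\sqrt{2(1-p-R)N/\log\rho}$ orders of the field at once.

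By comparison, passive blocks of a fixed number $b$ of ions tolerate only $\gamma\le(N\rho)^{O(b)}$. The reason is that the Vandermonde matrix of their first $b$ moments has a polynomially bounded inverse. Equation (4) replaces this polynomial gain by a stretched exponential, while keeping a constant rate.

The competition raised in Ref. [3] appears once the memory outgrows the correlation length. For the extended memory, Eq. (3) gives

$$\log\gamma_{\max}=(1+o(1))\sqrt{\frac{8\pi(1-p-R)}{\ln2}\,\xi}. \tag{5}$$

This is independent of $N$ throughout the range $\xi\le N\le\xi^{O(1)}$. In this range, adding ions increases the number of stored qubits, but no code can use them to improve the leading lifetime exponent.

## Two logical qubits in eight ions

The sharing of checks is already visible in a small example. For exactly equal spacing, a second-order DFS is a common eigenspace of $\sum_jZ_j$ and $\sum_j jZ_j$. Take the four states $(|s\rangle+|\bar s\rangle)/\sqrt2$, where $\bar s$ is the complement of $s$ and

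$$s\in\{11000011,\ 10100101,\ 10011001,\ 10010110\}. \tag{6}$$

All eight strings have $\sum_js_j=4$ and $\sum_jjs_j=18$, so the code lies in a second-order DFS. Let $P$ project onto the code. A single $X_j$ or $Y_j$ changes the weight, so $PX_jP=PY_jP=0$. Pairing each string with its complement, as in Ref. [13], gives $PZ_jP=0$. These are the conditions for correcting any single erasure [14].

No equally spaced chain with fewer ions can do the same. Any such code satisfies $PZ_jP=c_jP$ for all $j$. Some $|c_j|$ is less than one, since otherwise the code would be a single basis state. Both projections $(1\pm Z_j)/2$ are then injective on the code. Their images are orthogonal and lie in the DFS, which must therefore have dimension at least eight. For $N\le7$ the dimension is at most five, the largest coefficient of any Gaussian binomial $\binom{7}{h}_q$.

The code (6) uses as many ions as two second-order blocks of Ref. [3]. With the leakage of $12\%$ per ion in $800\,$s quoted there, the probability of a recoverable leakage pattern is at least

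$$0.88^8+8(0.12)(0.88)^7\approx0.75 .$$

The acceptance probability is $0.36$ for the two second-order blocks and $0.60$ for the four-ion first-order memory.

## Discussion

We have found the optimal trade-off between storage rate, dephasing and leakage for a large ion memory, and shown that DFS encoding attains it. This is a limit for the stated models. We report no experiment and claim no new measured lifetime.

Several assumptions matter in practice.

- The asymptotic codes are random, and we give no efficient circuits for them.
- They require the positions to be known to a precision of order $\gamma^{-1/2}$, up to polynomial factors. Calibration errors and ion hopping will limit the usable order.
- The leakage flag must be nondestructive, whereas in Ref. [3] it is part of the final readout.
- Equation (3) vanishes at $p=1/2$. At a constant leakage rate of $12\%$ per $800\,$s this occurs near $4.3\times10^3\,$s, and longer storage needs correction during the storage interval.

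Generic positions are needed for part (b). Consider an exactly equally spaced chain with $\rho=N^3$ and $p=0$. The moments $\sum_js_jj^l$ are integers between $0$ and $N^{l+1}$. The $m\simeq\sqrt{2\delta N/\log\rho}$ relevant moments thus define only $2^{\delta N/3+o(N)}$ cells, and the rate $1-\delta/3$ is achievable. For arbitrary positions in the windows, Appendix C still gives the rate $1-2p-\delta$ if one uses the trivial bound $\operatorname{tr}M_E^2\le4^{|E|}$. The exact optimum for such special configurations remains open.

## Appendix A: Mode structure of the noise

The proof uses only three properties of the field.

**(P1)** There is a field $\tilde\theta=\sum_{l=1}^m\sigma_lg_lf_l$ with $\mathbb E|\theta-\tilde\theta|^2\le N^{-4}$ on all windows. On each window, $f_l$ is a polynomial of degree at most $n$ and $|f_l|\le3$. Moreover $m(n+\log N)=o(N)$.

**(P2)** $\sum_l(\log\sigma_l)_+=\delta N+o(N)$.

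**(P3)** Let $C$ be the covariance matrix of the variables $y_j=w\,\tilde\theta'(a_j)$, and let $C_I$ be its restriction to a set $I$ of ions. Uniformly in $I$,

$$\Delta(I)\equiv\tfrac12\log\det(1+C_I)\ge\delta|I|-o(N).$$

We verify them with $\alpha=\frac12\log\gamma$.

*Chain.* Put $\beta=\log\rho$, so that the mode $x^l$ has amplitude $\sigma_l=2^{\alpha-l\beta}$. By Eq. (1), $\alpha^2/2\beta=\delta N+o(N)$.

Keep the modes $0\le l<m=\lceil(\alpha+3\log N)/\beta\rceil$. The omitted variance is at most $2N^{-6}$. Since $n<m=O(\sqrt{N/\beta})$ and $\beta\to\infty$, (P1) holds. With $m_0=\lfloor\alpha/\beta\rfloor$ we have $\sum_{l=0}^{m_0}(\alpha-l\beta)=\alpha^2/2\beta+O(\alpha)$, which is (P2).

For (P3), fix $\epsilon>0$ and suppose $|I|\ge\epsilon N$. Choose $m_0$ ions of $I$, evenly spread in their order, with nominal positions $z_1<\dots<z_{m_0}$. For large $N$ they satisfy $z_{i'}-z_i\ge(i'-i)c\epsilon/2m_0$.

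Dropping ions or modes can only decrease $\Delta$. Hence $\Delta(I)\ge\log|\det V|$, where $V_{il}=w\,l\,\sigma_lz_i^{l-1}$ for $1\le i,l\le m_0$. The Vandermonde formula and the bound $\prod_{i<i'}[(i'-i)/m_0]\ge e^{-m_0^2}$ give

$$\log|\det V|\ge\sum_{l=1}^{m_0}\log\sigma_l-O(m_0\log N)-O_\epsilon(m_0^2)=\delta N-o(N).$$

For $|I|<\epsilon N$ we have $\Delta(I)\ge0\ge\delta|I|-\delta\epsilon N$. Since $\epsilon$ is arbitrary, (P3) follows.

*Extended memory.* Here $\alpha=\Theta(\sqrt\xi)$ and $1\le Z\le N$. Keep the wave numbers $\kappa\le\kappa_1=(\alpha+3\log N)\ln2/\xi=O(\xi^{-1/2})$. This leaves $m=O(N/\sqrt\xi)$ modes and omits a variance of at most $N^{-6}$.

On each window, replace the sines and cosines by their Taylor polynomials of degree $n$ at $a_j$. These are bounded by $e^{\kappa_1}\le3$. The root-mean-square error is at most $\sqrt\gamma\,\kappa_1^{n+1}$, which is below $N^{-3}$ for some $n=O(\sqrt\xi/\log\xi)$. This proves (P1).

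Each $\kappa>0$ carries two modes of amplitude $\sigma_\kappa=\sqrt{\gamma/Z}\,e^{-\xi\kappa}$. The sum in (P2) is therefore

$$2\sum_\kappa\Big(\alpha-\frac{\xi\kappa}{\ln2}\Big)_++O(m\log N)=\frac{N\alpha^2\ln2}{2\pi\xi}+o(N)=\delta N+o(N).$$

The matrix $C$ is circulant, with a double eigenvalue $Nw^2\kappa^2\sigma_\kappa^2/2$ for each $0<\kappa\le\kappa_1$. Hence the full set of ions has $\Delta\ge\delta N-O(m\log N)-o(N)$.

Write this value as $\sum_j\Delta_j$, where $2\Delta_j$ is the logarithm of the variance of component $j$ given all earlier components, for a Gaussian vector of covariance $1+C$. Conditioning on fewer components increases the variance, so $\Delta(I)\ge\sum_{j\in I}\Delta_j$. All cyclic shifts of $I$ have the same $\Delta$, and averaging over them gives (P3).

Replacing $\theta$ by $\tilde\theta$ changes any output state by at most $\sum_j\mathbb E|\theta(x_j)-\tilde\theta(x_j)|\le1/N$ in trace distance. From now on we write $\theta$ for $\tilde\theta$.

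## Appendix B: Moments of the coherence matrix

On a set $S$ of ions, dephasing multiplies $|s\rangle\langle s'|$ by

$$(M_S)_{ss'}=\mathbb E_\theta\,e^{i\sum_{j\in S}(s_j-s_j')\theta(x_j)}=e^{-\Gamma(s-s')/2},\qquad \Gamma(u)=\sum_l\Big(\sigma_l\sum_{j\in S}u_jf_l(x_j)\Big)^2 .$$

The matrix $M_S$ is positive semidefinite and has positive entries. Both parts of the theorem rest on the following estimate. Its threshold at $q=\delta$ is analogous to the phase transition in random number partitioning [15].

**Lemma.** Fix an integer $r\ge2$, $q\in[0,1]$ and $\epsilon>0$. Let $S$ contain each ion independently with probability $q$. With probability $1-o(1)$ over $\omega$ and $S$,

$$\operatorname{tr}M_S^r\le2^{\,|S|+(r-1)(q-\delta)_+N+\epsilon N}. \tag{B1}$$

*Proof.* Take independent copies $\theta^1,\dots,\theta^r$ of the field. For $b\in\{0,1\}^r$ put $d_t(b)=b_t-b_{t+1}$, with indices modulo $r$. Expanding the trace and averaging over the independent offsets gives

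$$\mathbb E_\omega\operatorname{tr}M_S^r\le\mathbb E_\theta\prod_{j\in S}\sum_b\Big|\int_0^1e^{i\varphi_{jb}(u)}du\Big|,\qquad \varphi_{jb}(u)=\sum_td_t(b)\,\theta^t(a_j+wu). \tag{B2}$$

Each $\varphi_{jb}$ is a polynomial of degree at most $n$. Its derivative at zero is $d(b)\cdot\mathbf y_j$, where $\mathbf y_j=(y_j^1,\dots,y_j^r)$.

*Step 1: oscillating terms.* Fix $0<\eta<1$ and set $\mu=12n/\eta$ and $\Lambda=\mu(4/\eta)^n$. We claim that the integral in (B2) has modulus at most $2\eta$ whenever $|\varphi'(0)|>\Lambda$.

The Remez inequality [16] states that a polynomial of degree at most $n$, bounded by $\mu$ on a subset of $[0,1]$ of measure $\eta$, is bounded by $\mu(4/\eta)^n$ on $[0,1]$. So the set where $|\varphi'|\le\mu$ has measure less than $\eta$.

The rest of $[0,1]$ splits into at most $3n$ intervals on which $\varphi'$ is monotone and $|\varphi'|>\mu$. Integration by parts bounds the contribution of each by $4/\mu$, for a total of at most $\eta$. This proves the claim.

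*Step 2: resonant terms.* Call $b$ resonant at ion $j$ if $|d(b)\cdot\mathbf y_j|\le\Lambda$. Let $W_j$ be the span of the vectors $d(b)$ with $b$ resonant at $j$.

The linear map $d$ has a one-dimensional kernel, so the resonant $b$ lie in a subspace of dimension $1+\dim W_j$. A subspace of dimension $D$ contains at most $2^D$ binary vectors, because $D$ suitable coordinates determine the others [17]. The factor for ion $j$ in (B2) is thus at most

$$(1+2^r\eta)\,2^{1+\dim W_j}. \tag{B3}$$

*Step 3: counting patterns.* A *pattern* is the list of resonant vectors at all $N$ ions. It is determined by the position of the $rm$ Gaussian coefficients relative to at most $2^{r+1}N$ hyperplanes. Outside a null set, there are therefore at most $(2^{r+1}N+1)^{rm}=2^{o(N)}$ patterns. This family depends on neither $\omega$ nor $S$.

For a given pattern, let $I_t$ be the set of ions $j$ for which $W_j$ contains a vector whose last nonzero coordinate is the $t$-th. By row reduction, ion $j$ belongs to exactly $\dim W_j$ of these sets. The coordinates of every $d(b)$ sum to zero, so $I_1$ is empty.

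*Step 4: probability of a pattern.* For $j\in I_t$, fix such a vector with $t$-th coordinate equal to one. It is a linear combination of resonant vectors $d(b)$. The absolute sum of the coefficients is at most a constant $c_r\ge1$, since only finitely many sets of resonant vectors exist.

Whenever the pattern occurs, $y_j^t$ therefore lies within $L=c_r\Lambda$ of a value determined by $y_j^1,\dots,y_j^{t-1}$. For any set $I$ and any center $z$,

$$\begin{aligned}\Pr\big(|y_j-z_j|\le L\ \ \forall j\in I\big)&\le e^{1/2}\,\mathbb E\,e^{-\|y_I-z\|^2/(2NL^2)}\\&\le e^{1/2}\det\big(1+C_I/(NL^2)\big)^{-1/2}\\&\le e^{1/2}(NL^2)^{m/2}\,2^{-\Delta(I)}\le2^{-\delta|I|+o(N)}.\end{aligned}$$

The second line is a Gaussian integral, which is largest at $z=0$. The third uses $\operatorname{rank}C\le m$, $\log L=O(n)$, (P1) and (P3). Conditioning successively on the independent copies, we find that the pattern has probability at most $\prod_{t=2}^r2^{-\delta|I_t|+o(N)}$.

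*Step 5: summation.* By Hoeffding's inequality, a fixed set $I$ violates $|I\cap S|\le q|I|+\eta N$ with probability at most $e^{-2\eta^2N}$. With probability $1-o(1)$ over $S$, this bound thus holds for all $I_t$ of all $2^{o(N)}$ patterns.

For such $S$, use (B3) and $\sum_{j\in S}\dim W_j=\sum_t|I_t\cap S|$ to get

$$\mathbb E_\omega\operatorname{tr}M_S^r\le(1+2^r\eta)^N\,2^{|S|}\sum_{\text{patterns}}\ \prod_{t=2}^r2^{(q-\delta)|I_t|+\eta N+o(N)}.$$

Each exponent satisfies $(q-\delta)|I_t|\le(q-\delta)_+N$. For $\eta$ small enough and $N$ large, the right side is at most $2^{-\epsilon N/2}$ times the bound in (B1). Markov's inequality completes the proof. ∎

A second use of Markov's inequality shows that, for all $\omega$ outside a set of probability $o(1)$, (B1) holds with probability $1-o(1)$ over $S$. We use the lemma in this form.

## Appendix C: Construction of the code

*Cells.* Let $v_l(s)=\sigma_l\sum_js_jf_l(x_j)$. Put two strings in the same cell if $\lfloor Nv_l\rfloor$ agrees for every $l$. Since $|v_l|\le3N\sigma_l$, the number of cells is

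$$J\le\prod_l8N^2\max(1,\sigma_l)=2^{\delta N+o(N)}.$$

Two strings in one cell have $\Gamma(s-s')\le m/N^2\le1/N$.

Let $\psi$ be any state supported on a cell, possibly entangled with a reference. Choose one string of the cell and remove its phase as a global phase. The mean squared norm of the change of $\psi$ under dephasing is then at most $1/N$. Including the truncation of Appendix A, dephasing changes the state by at most $2N^{-1/2}$ in trace distance. It remains to correct the erasures.

*Decoupling bound.* We use the one-shot decoupling theorem of Ref. [18], combined with Uhlmann's theorem, in the following form. Let $\mathcal V$ be a subspace of the $N$ qubits, and let $\tau_G$ be the reduction to $G$ of the maximally mixed state on $\mathcal V$. Choose a Haar-random $2^k$-dimensional subspace of $\mathcal V$ as the code. Then the best decoder for the erasure of $E$ has mean entanglement infidelity at most

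$$\big(2^{k+|E|}\operatorname{tr}\tau_G^2\big)^{1/2}. \tag{C1}$$

*Purity of a cell.* Choose a cell $\mathcal A$ with probability $|\mathcal A|/2^N$, and let $\mathcal V$ be its span. Call the cell large if $|\mathcal A|\ge2^N/(NJ)$. This has probability at least $1-1/N$, and large cells have more than $2^k$ strings because $R<1-\delta$.

Let $Q(\mathcal A)$ count the ordered pairs of strings in $\mathcal A$ that agree on $G$. Then $\operatorname{tr}\tau_G^2=Q(\mathcal A)/|\mathcal A|^2$. Each such pair restricts to an entry of $M_E$ whose square is at least $e^{-1}$, and each entry arises from at most $2^{|G|}$ pairs. Hence

$$\sum_{\mathcal A}Q(\mathcal A)\le e\,2^{|G|}\operatorname{tr}M_E^2 .$$

Put $\epsilon=(R^*-R)/3$ and apply the lemma with $S=E$, $q=p$ and $r=2$. With probability $1-o(1)$, the set $E$ satisfies both (B1) and $|E|\le(p+\epsilon)N$. For these sets,

$$\mathbb E_{\mathcal A}\big[\mathbf 1_{\rm large}\operatorname{tr}\tau_G^2\big]\le\frac{NJ}{4^N}\sum_{\mathcal A}Q(\mathcal A)\le2^{-N+\delta N+(p-\delta)_+N+\epsilon N+o(N)}.$$

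Note that $\delta+(p-\delta)_+=\max(p,\delta)$. By Jensen's inequality, the large cells contribute at most

$$2^{(R-R^*+2\epsilon)N/2+o(N)}=2^{-\epsilon N/2+o(N)}$$

to the average of (C1). Small cells and the remaining sets $E$ contribute $o(1)$ to the infidelity. Some cell and some subspace of it therefore have infidelity $o(1)$, averaged over $E$. This proves part (a). ∎

## Appendix D: Upper bound for arbitrary codes

Dephasing can be absorbed into the encoder, and what remains is $N$ uses of the erasure channel. Its quantum capacity is $(1-2p)_+$ [9], so $F\to1$ is impossible at any higher rate. Since $R^*=\min\{(1-2p)_+,(1-p-\delta)_+\}$, it remains to prove that $F\to0$ for $R>(1-p-\delta)_+$.

Fix $G$, and let $\Phi$ be the maximally entangled state of the $k$ logical qubits with a reference. Let $\varrho$ be the joint state of the reference and the ions in $G$ after encoding. For a decoder $\mathcal D$ put $\Pi=(\mathrm{id}\otimes\mathcal D^\dagger)(\Phi)\ge0$.

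Write $\varrho_{ss'}$ and $\Pi_{ss'}$ for the blocks of these operators in the computational basis of $G$. The numbers $\pi_s=\operatorname{tr}\varrho_{ss}$ sum to one. Since $\mathcal D^\dagger$ is unital, $\operatorname{tr}\Pi_{ss}=2^{-k}$.

Any positive operator $X$ obeys $\|X_{ss'}\|_2^2\le\operatorname{tr}X_{ss}\operatorname{tr}X_{s's'}$. The Cauchy–Schwarz inequality then bounds the fidelity given $G$:

$$F_G=\sum_{s,s'}(M_G)_{ss'}\operatorname{tr}(\Pi_{s's}\varrho_{ss'})\le2^{-k}\sum_{s,s'}(M_G)_{ss'}\sqrt{\pi_s\pi_{s'}}\le2^{-k}\|M_G\|. \tag{D1}$$

Write $R=(1-p-\delta)_++3\epsilon$ with $\epsilon>0$. Choose an integer $r\ge\max(2,1/\epsilon)$ and apply the lemma with $S=G$ and $q=1-p$. With probability $1-o(1)$ over $G$,

$$\|M_G\|\le(\operatorname{tr}M_G^r)^{1/r}\le2^{(1-p-\delta)_+N+2\epsilon N}.$$

For these sets, (D1) gives $F_G\le2^{1-\epsilon N}$ for all encoders and decoders simultaneously. Averaging over $G$ yields $F\to0$, which proves part (b). ∎
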